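\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\title[Prescribed curvature on the disc]{Prescribed curvature on the disc beyond degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We look for conformal metrics on the unit disc with Gauss curvature $f\ge0$ and boundary geodesic curvature $j$, where $j$ may change sign. We give existence criteria in terms of the function $J=j+\sqrt{j^2+f}$. They contain the criteria of Ruiz and of Li, Liu, Liu and Zhu, and the first two criteria of Struwe, and they also apply when the degree vanishes. The third criterion stated by Struwe is shown to be false. Conversely, if a boundary jet of $J$ extends to the disc without critical points, then it belongs to positive curvatures for which no metric exists. As a consequence we determine exactly which lists of boundary critical values, indices and signs of the normal derivative guarantee a solution.

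\medskip\noindent\textbf{Keywords.} Conformal geometry, prescribed curvature, Morse theory.
\end{abstract}

\maketitle

\section{Background and results}

\subsection{Prescribed curvature}
Let $B\subset\R^2\cong\C$ be the unit disc, with outer normal $\nu$ and unit tangent $\tau=iz$ along $\partial B$. The metric $e^{2u}g_{\R^2}$ has Gauss curvature $f$ and boundary geodesic curvature $j$ if and only if
\begin{equation}\label{P}
 -\Delta u=fe^{2u}\ \hbox{ in }B,\qquad \partial_\nu u+1=je^u\ \hbox{ on }\partial B.
\end{equation}
This is the counterpart on the disc of Nirenberg's problem. Throughout we assume
\begin{equation}\label{H}
 f\in C^2(\bar B),\quad j\in C^2(\partial B),\quad f\ge0,\qquad \max\{f,j\}>0\ \hbox{ on }\partial B.
\end{equation}
We extend $j$ harmonically to $B$. Then
\[
 J=j+\sqrt{j^2+f}
\]
is positive and of class $C^1$ near $\partial B$. We call the pair $(J,\partial_\nu J)$, restricted to $\partial B$, the \emph{boundary jet} of $J$.

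\subsection{Variational problem}
The solutions of \eqref{P} are the critical points in $H^1(B)$ of
\[
 E_{f,j}(u)=\frac12\int_B|\nabla u|^2dz+\int_{\partial B}u\,ds-\frac12\int_Bfe^{2u}dz-\int_{\partial B}je^uds.
\]
By elliptic regularity they belong to $C^2(\bar B)$. The M\"obius group of $B$ is generated by the vector fields $iz$ and $\xi_b=b-\bar bz^2$, $b\in\C$. For any real linear combination $\xi$ of these fields, every solution satisfies the Kazdan--Warner identity
\begin{equation}\label{KW}
 \frac12\int_B\xi\cdot\nabla f\,e^{2u}dz+\int_{\partial B}\xi\cdot\nabla j\,e^uds=0,
\end{equation}
whatever the signs of $f$ and $j$; see \cite[Proposition 2.7]{JLMR} or \cite[Lemma 5.5]{St}.

\subsection{Earlier criteria}
The cases $j\equiv0$ and $f\equiv0$ were studied by Chang--Yang \cite{CY2} and Chang--Liu \cite{CL}, and symmetric data by Cruz-Bl\'azquez--Ruiz \cite{CR} and Battaglia--L\'opez-Soriano \cite{BL}. Jevnikar et al.\ \cite{JLMR} discovered that $J$ governs blow-up. For general data with $f\ge0$ we know of the following results. For $f<0$, which we do not treat, see \cite{LRR}.

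Ruiz \cite{Ru} obtained a solution if $f,j\ge0$, one of the two is strictly positive, and $\nabla J$ has no zeros and non-zero degree on $\partial B$. For smooth $f,j>0$, Struwe \cite[Theorem 1.1]{St} used a curvature flow to find a solution if i) $\partial_\nu J>0$ on all of $\partial B$, or ii) $\partial_\nu J<0$ on all of $\partial B$. Recently Li, Liu, Liu and Zhu \cite[Theorem 1.6]{LLLZ} showed, for smooth $f>0$ with $j>0$ or $j\equiv0$, that it suffices to have $\partial_\nu J<0$ at a maximum point of $J|_{\partial B}$.

Part iii) of \cite[Theorem 1.1]{St} asserts existence whenever $\partial_\nu J$ takes the signs $+,-,+,-$ at four consecutive points of $\partial B$. This is not correct as stated. Let
\[
 f\equiv1,\qquad j(e^{i\theta})=6+4\cos\theta+\cos3\theta\ge1 .
\]
Then $\partial_\nu J$ has the sign of $\partial_\nu j=4\cos\theta+3\cos3\theta$, which equals $7,-1,1,-7$ at $\theta=0,\frac\pi3,\frac{2\pi}3,\pi$. But $\xi_1=-2\sin\theta\,\tau$ on $\partial B$, so
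\[
 \xi_1\cdot\nabla j=2\sin^2\theta\,(1+12\cos^2\theta),
\]
and \eqref{KW} excludes any solution. We therefore ask which conditions on the boundary jet do guarantee a solution when the degree is zero.

\subsection{Main results}
Suppose that $\nabla J\ne0$ on $\partial B$, and let $c$ be a regular value of $J|_{\partial B}$. To each component $\gamma$ of $\{z\in\partial B;\,J(z)>c\}$ we assign the \emph{charge}
\[
 q(\gamma)=\deg\big(-\partial_\tau J,\ \gamma\cap\{\partial_\nu J>0\},\ 0\big).
\]
If $J|_{\partial B}$ is a Morse function, $q(\gamma)$ is the number of its local maxima in $\gamma$ with $\partial_\nu J>0$, minus the number of its local minima in $\gamma$ with $\partial_\nu J>0$.

\begin{theorem}\label{T1}
Assume \eqref{H}. Problem \eqref{P} has a solution in each of the following cases.

i) There holds $\partial_\nu J>0$ at one point where $J|_{\partial B}$ attains its minimum.

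ii) There holds $\partial_\nu J<0$ at one point where $J|_{\partial B}$ attains its maximum.

iii) There holds $\nabla J\neq0$ on $\partial B$, and for some regular value $c$ of $J|_{\partial B}$ the components of $\{z\in\partial B;\,J(z)>c\}$ cannot be divided into groups each of which has total charge $1$.

If both i) and ii) hold, there are at least two solutions.
\end{theorem}

Parts i) and ii) need the sign conditions i) and ii) of \cite{St} at a single point only. Part ii) is the result of \cite{LLLZ}; here only the wider class \eqref{H} is new. Since $\nabla J=e^{i\theta}(\partial_\nu J+i\partial_\tau J)$, the degree of $\nabla J$ on $\partial B$ equals $1-q(\partial B)$. Thus the case $c<\min_{\partial B}J$ of iii) is Ruiz's theorem, now without a sign condition on $j$. The other levels give further information. For example, let $J|_{\partial B}$ have six non-degenerate critical points whose values, in cyclic order and marked with the sign of $\partial_\nu J$, are
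\begin{equation}\label{ex}
 6^+,\ 3^-,\ 5^+,\ 2^+,\ 4^-,\ 1^-.
\end{equation}
The degree is zero, and neither i) nor ii) holds. At the level $c=5/2$ there are two arcs, of charges $2$ and $0$, so iii) gives a solution.

The next two theorems identify the finite-dimensional problem behind these criteria. A \emph{non-singular extension} of a boundary jet is a function in $C^1(\bar B)$ which has this jet and has no critical point in $\bar B$. With $\Phi_a(z)=\frac{z+a}{1+\bar az}$, we measure the oscillation of the data at unit hyperbolic scale by
\[
 \omega(f,j)=\sup_{a\in B}\big(\|f\circ\Phi_a-f(a)\|_{L^2(B)}+\|j\circ\Phi_a-j(a)\|_{L^2(\partial B)}\big).
\]

\begin{theorem}\label{T2}
Let $0<\hat J\in C^\infty(\bar B)$ have no critical point in $\bar B$, and let $0\le j_0<\frac12\min\hat J$ be a constant. For all small $\eps>0$ there is a smooth function $f_\eps>0$ such that for the pair $(f_\eps,j_0)$ the function $J$ has the boundary jet of $\hat J$, and \eqref{P} has no solution. The functions $f_\eps$ are uniformly bounded from above and away from zero, and $\omega(f_\eps,j_0)\le C\eps$.
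\end{theorem}

\begin{theorem}\label{T3}
For every $\Lambda\ge1$ there is $\delta>0$ with the following property. Assume \eqref{H}, and let $\Lambda^{-1}\le f\le\Lambda$, $|j|\le\Lambda$, $\omega(f,j)\le\delta$. If $\nabla J\ne0$ on $\partial B$ and the boundary jet of $J$ has no non-singular extension, then \eqref{P} has a solution.
\end{theorem}

A non-singular extension of a smooth jet can be taken to be smooth. So among slowly varying data, a smooth jet with $\nabla J\neq0$ guarantees a solution precisely when it has no non-singular extension. We do not know whether the smallness of $\omega$ can be dropped from Theorem \ref{T3}.

Without any smallness assumption, we obtain a complete answer for criteria of Morse type. Suppose that $J|_{\partial B}$ is a Morse function with distinct critical values, and that $\partial_\nu J\ne0$ at its critical points. The \emph{list} of $(f,j)$ records for each critical point its value, its type (maximum or minimum), and the sign of $\partial_\nu J$. Let
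\begin{align*}
 n^+(c)&=\#\{\hbox{maxima of sign $+$ above }c\}-\#\{\hbox{minima of sign $+$ above }c\},\\
 n^-(c)&=\#\{\hbox{minima of sign $-$ below }c\}-\#\{\hbox{maxima of sign $-$ below }c\}.
\end{align*}

\begin{corollary}\label{C}
Consider the list of some pair satisfying \eqref{H}. If the condition
\begin{equation}\label{list}
 n^+(0)=1,\qquad n^\pm(c)\ge1\ \hbox{ for all regular values }c\in(\min_{\partial B}J,\max_{\partial B}J)
\end{equation}
fails, then \eqref{P} is solvable for every pair with this list. If \eqref{list} holds, there are smooth $f,j>0$ with this list for which \eqref{P} has no solution.
\end{corollary}

The list in \eqref{ex} satisfies \eqref{list}. Hence Theorem \ref{T1} iii), which also uses the cyclic order, is stronger than any criterion that uses the list alone.

\subsection{Related work}
Splitting off the center of mass goes back to Aubin \cite{Au} and Chang--Yang \cite{CY1}, and is also used in \cite{CL,Ru,St}. We eliminate additive constants as in \cite{BL,Ru}. Counting critical points at infinity is classical \cite{BC,CY1}, and Mayer \cite{Ma} used their energy levels to treat a case of degree zero on $S^3$. Malchiodi--Mayer \cite{MM} constructed non-solvable scalar curvatures with a given Morse structure on spheres. The problem of non-singular extension was solved for surfaces by Blank--Laudenbach \cite{BlL}, and homological obstructions in all dimensions are due to Barannikov \cite{Ba}. Part iii) of Theorem \ref{T1} is an obstruction of this kind that persists in infinite dimensions.

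\subsection{Outline}
Section 2 sets up a normalized energy and treats constant data. In Section 3 we regard the center of mass $a\in\bar B$ as an independent variable. Near $\partial B$ the energy then reduces to a function of $a$ with the boundary jet of $-2\pi\log J$, up to a constant. Section 4 derives Theorems \ref{T1} and \ref{T3} from this fact. Section 5 contains the proofs of Theorem \ref{T2} and Corollary \ref{C}.

\section{Preliminaries}

\subsection{M\"obius group}
We write $f_a=f\circ\Phi_a$ and $j_a=j\circ\Phi_a$, where $\Phi_a\equiv a$ if $|a|=1$. For $a\in B$ we have the invariance
\begin{equation}\label{inv}
 E_{f_a,j_a}(u\circ\Phi_a+\log|\Phi_a'|)=E_{f,j}(u);
\end{equation}
see \cite[Theorem 2.1]{CL}. In particular, solutions for $(f,j)$ correspond to solutions for $(f_a,j_a)$. For $a\in B$, $b\in\C$ one computes
\begin{equation}\label{dot}
 \dot\Phi:=\frac d{dt}\Phi_{a+tb}\Big|_{t=0}=\frac{b-\bar bz\Phi_a}{1+\bar az},\qquad
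 \frac{\dot\Phi}{\Phi_a'}=\frac{\xi_b+2\,\mathrm{Im}(\bar ab)\,iz}{1-|a|^2}.
\end{equation}
We will often use that $|1+\bar az|^{-1}$ is bounded in $L^p(B)$ for $p<2$, uniformly in $a$.

\subsection{Normalization}
Let $H=\{v\in H^1(B);\ \int_{\partial B}v\,ds=0\}$, with norm $\|v\|=\|\nabla v\|_{L^2}$. By the Moser--Trudinger inequality, the maps $v\mapsto e^{2v}\in L^p(B)$ and $v\mapsto e^v\in L^p(\partial B)$, $p<\infty$, are smooth and take weakly convergent sequences to strongly convergent ones. Set
\[
 \psi(z)=\frac z{1+|z|^2},\qquad P(v)=\int_B\psi e^{2v}dz,\qquad \cN=\{v\in H;\ P(v)=0\}.
\]
For $b\in\C\cong\R^2$ there holds
\begin{equation}\label{psi}
 \nabla(b\cdot\psi)=(1+|z|^2)^{-2}\xi_b,\qquad iz\cdot\nabla(b\cdot\psi)=b\cdot i\psi.
\end{equation}
For $v\in H$ the function $b\mapsto\int_Be^{2(v+b\cdot\psi)}dz$ is proper and has positive definite Hessian. Its unique critical point $b(v)$ is smooth and weakly sequentially continuous in $v$. Therefore $\cN$ is a closed smooth submanifold of codimension $2$. Moreover,
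\[
 \Pi(v)=v+b(v)\cdot\psi
\]
is a smooth retraction of $H$ onto $\cN$, with $\Pi(0)=0$, that maps bounded sets to bounded sets.

\begin{lemma}\label{Laubin}
For every $\eta>0$ there is $C$ such that for all $v\in\cN$
\[
 \log\Big(\Big(\int_Be^{2v}dz\Big)^{1/2}+\int_{\partial B}e^vds\Big)\le\Big(\frac1{8\pi}+\eta\Big)\|v\|^2+C.
\]
\end{lemma}

\begin{proof}
Aubin's inequality \cite{Au} states that, if the measure $e^{2w}d\mu_{S^2}$ has its center of mass at $0\in\R^3$, then for every $\eta>0$
\[
 \log\int_{S^2}e^{2w}\le\Big(\frac1{8\pi}+\eta\Big)\int_{S^2}|\nabla w|^2+\frac1{2\pi}\int_{S^2}w+C_\eta .
\]
Identify $B$ with a hemisphere by stereographic projection. Apply the inequality to the even reflection of $w=v+\log\frac{1+|z|^2}2$, which is admissible since $P(v)=0$. By Poincar\'e's inequality we get $\log\int_Be^{2v}dz\le(\frac1{4\pi}+3\eta)\|v\|^2+C$. Finally,
\[
 \int_{\partial B}e^vds=\int_B(2+z\cdot\nabla v)e^vdz\le C(1+\|v\|)\Big(\int_Be^{2v}dz\Big)^{1/2}.\qedhere
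\]
\end{proof}

\subsection{The normalized energy}
Let $\cD$ be the set of pairs $(F,k)\in L^\infty(B)\times L^\infty(\partial B)$ with $F\ge0$ and such that $F\not\equiv0$ or $\inf k>0$. Convergence in $\cD$ means convergence in $L^2$ together with a uniform bound. By \eqref{H} and dominated convergence, $a\mapsto(f_a,j_a)$ is a continuous map $\bar B\to\cD$.

For $(F,k)\in\cD$ and $v\in H$ let $A=\int_BFe^{2v}dz$ and $L=\int_{\partial B}ke^vds$. Then $A>0$, or $A=0<L$. The function $t\mapsto E_{F,k}(v+t)$ has a single critical point, a non-degenerate maximum, given by
\[
 4\pi e^{-t}=L+\sqrt{L^2+8\pi A}>0.
\]
We write $U=v+t$ for this $t$, and define
\[
 I_{F,k}(v)=E_{F,k}(U)=\tfrac12\|v\|^2+\Gamma(A,L),
\]
where $\Gamma$ is smooth. The functional $I_{F,k}$ and its first two derivatives are jointly continuous in $(F,k,v)$. Both $dE_{F,k}(U)$ and the derivative of $P$ at $v\in\cN$ vanish on constants. Hence $v\in\cN$ is critical for $I_{F,k}|_\cN$ if and only if, for some $\mu\in\R^2$,
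\begin{equation}\label{EL}
 -\Delta U=(F+\mu\cdot\psi)e^{2U}\ \hbox{ in }B,\qquad\partial_\nu U+1=ke^U\ \hbox{ on }\partial B.
\end{equation}

\begin{lemma}\label{Lcpt}
i) If $F,|k|\le\Lambda$, then $I_{F,k}(v)\ge\frac15\|v\|^2-C(\Lambda)$ on $\cN$.

ii) If $(F_l,k_l)\to(F,k)$ in $\cD$ and $v_l\rightharpoonup v$ in $H$, then $\Gamma(A_l,L_l)\to\Gamma(A,L)$. In particular, $I_{F,k}$ attains its minimum on $\cN$.

iii) Let $(F_l,k_l)\to(F,k)$ in $\cD$ and $v_l\in\cN$. Suppose that $I_{F_l,k_l}(v_l)\le C$ and that the gradient of $I_{F_l,k_l}|_\cN$ at $v_l$ tends to zero. Then a subsequence of $(v_l)$ converges strongly to a critical point of $I_{F,k}|_\cN$.
\end{lemma}

\begin{proof}
Evaluating $E_{F,k}(v+t)$ at $e^{-t}=\sqrt A+L_+$ gives
\[
 I_{F,k}(v)\ge\tfrac12\|v\|^2-2\pi\log(\sqrt A+L_+)-\tfrac32,
\]
and i) follows from Lemma \ref{Laubin}. Part ii) follows from the compactness of the exponential maps.

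In iii) we may assume $v_l\rightharpoonup v\in\cN$. The gradient of $I_{F_l,k_l}$ in $H$ at $v_l$ has the form $v_l-K_l$, where $K_l$ converges strongly. The gradients of the two components of $P$ at $v_l$ converge strongly to linearly independent vectors. So the Lagrange multipliers are bounded, and a subsequence of $(v_l)$ converges strongly.
\end{proof}

\subsection{Constant data}
The classification and non-degeneracy of spherical caps are known; compare \cite{HW,BMP}. We include a proof of the form that we need.

\begin{lemma}\label{Lconst}
Let $(F,k)\in\cD$ be constant and let $J=k+\sqrt{k^2+F}$. Then $I_{F,k}|_\cN$ has exactly one critical point $v_0$. It is a non-degenerate minimum, its multiplier is $\mu=0$, and
\begin{equation}\label{cap}
 e^{U_0}=\frac{2J}{J^2+F|z|^2},\qquad\int_Be^{2U_0}dz=\frac{4\pi}{J^2+F}.
\end{equation}
\end{lemma}

\begin{proof}
i) Apply \eqref{KW} with $\xi=\xi_\mu$ to \eqref{EL}. By \eqref{psi} this gives $\mu=0$. Then $w=e^{-U}$ is smooth on $\bar B$ and satisfies
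\[
 w\Delta w-|\nabla w|^2=F\ \hbox{ in }B,\qquad w-\partial_\nu w=k\ \hbox{ on }\partial B.
\]
Applying $\partial_z$ to the first equation, we see that $w_{zz}/w$ is holomorphic. On $\partial B$ we have $2\,\mathrm{Im}(z^2w_{zz})=\partial_\theta(w-\partial_\nu w)=0$. Thus $z^2w_{zz}/w$ is constant, and the constant is $0$. It follows that $w=\alpha+\beta\cdot z+\alpha'|z|^2$, with $\alpha>0$, $4\alpha\alpha'-|\beta|^2=F$ and $\alpha-\alpha'=k$. If $\beta\ne0$, comparing the points $z$ and $-z$ gives $\int_B\beta\cdot\psi\,w^{-2}dz<0$, contrary to $P(v)=0$. So $\beta=0$, and \eqref{cap} follows. By Lemma \ref{Lcpt} this unique critical point is the minimizer.

ii) Let $r=|z|$, $s=F/J^2$ and $\sigma(r)=\frac{1-sr^2}{1+sr^2}$. The kernel of $E_{F,k}''(U_0)$ consists of the solutions of
\[
 -\Delta\varphi=\frac{8s\varphi}{(1+sr^2)^2}\ \hbox{ in }B,\qquad\partial_\nu\varphi=\sigma(1)\varphi\ \hbox{ on }\partial B.
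\]
In the Fourier mode $m\ge0$, the regular solutions of the first equation are the multiples of $\varphi_m=r^m(m+\sigma)$. Using $r\sigma'=\sigma^2-1$ we find $\varphi_m'(1)-\sigma(1)\varphi_m(1)=m^2-1$. Hence the kernel consists of the functions $Z_b=b\cdot z/(1+sr^2)$, $b\in\R^2$. These also form the kernel of the Hessian of $I_{F,k}$ on $H$, since this Hessian arises from $E''_{F,k}(U_0)$ by maximizing over additive constants.

For $b\ne0$ we have $b\cdot dP(v_0)Z_b>0$, so $T_{v_0}\cN$ is a complement of the kernel. As $\mu=0$, the Hessian of $I_{F,k}|_\cN$ is the restriction of the Hessian on $H$ to this complement. It is therefore injective. Being non-negative and a compact perturbation of the identity, it is positive definite.
\end{proof}

\section{Finite-dimensional reduction}

\subsection{The center of mass as a variable}
Define
\[
 \cI(a,v)=I_{f_a,j_a}(v)\ \hbox{ on }\bar B\times\cN,\qquad G(a)=\min_{v\in\cN}\cI(a,v).
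\]
The functional $\cI$ is continuous on $\bar B\times\cN$ and of class $C^2$ on $B\times\cN$. By Lemma \ref{Lcpt} it is bounded on bounded sets and has bounded sublevel sets. With $\dot\Phi$ as in \eqref{dot},
\begin{equation}\label{da}
 \partial_a\cI(a,v)\,b=-\frac12\int_B\nabla f(\Phi_a)\cdot\dot\Phi\,e^{2U}dz-\int_{\partial B}\nabla j(\Phi_a)\cdot\dot\Phi\,e^Uds.
\end{equation}

\begin{lemma}\label{Lnat}
Every critical point $(a,v)\in B\times\cN$ of $\cI$ yields a solution $u$ of \eqref{P} with $E_{f,j}(u)=\cI(a,v)$.
\end{lemma}

\begin{proof}
The function $U$ solves \eqref{EL} with $(F,k)=(f_a,j_a)$. Let $b=\mu$ and $\xi=\dot\Phi/\Phi_a'$, so that $\nabla f(\Phi_a)\cdot\dot\Phi=\xi\cdot\nabla f_a$, and likewise for $j$. Combining \eqref{da} with \eqref{KW} for \eqref{EL}, and then using \eqref{dot}, \eqref{psi} and $P(v)=0$, we obtain
\[
 0=\partial_a\cI(a,v)\,\mu=\frac12\int_B\xi\cdot\nabla(\mu\cdot\psi)\,e^{2U}dz
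 =\frac1{2(1-|a|^2)}\int_B\frac{|\xi_\mu|^2e^{2U}}{(1+|z|^2)^2}\,dz.
\]
Thus $\mu=0$, and the claim follows from \eqref{inv}.
\end{proof}

\subsection{Nearly constant data}

\begin{lemma}\label{Lred}
Let $\mathcal K\subset\cD$ be a compact set of constant pairs and let $\Lambda,\ell\in\R$. There is $\delta>0$ with the following property. If $(F,k)\in\cD$ is bounded by $\Lambda$ and has $L^2$-distance at most $\delta$ from $\mathcal K$, then $I_{F,k}|_\cN$ has a unique minimizer, this minimizer is non-degenerate, and there is no other critical point with $I_{F,k}\le\ell$.
\end{lemma}

\begin{proof}
Otherwise the assertion fails along a sequence $(F_l,k_l)$ that converges to a pair in $\mathcal K$. By Lemmas \ref{Lcpt} and \ref{Lconst}, the minimizers and all critical points of energy at most $\ell$ converge to the corresponding $v_0$. By the implicit function theorem, for large $l$ there is only one critical point near $v_0$, and it is non-degenerate.
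\end{proof}

\subsection{The boundary jet of the reduced energy}
The following proposition is a stationary analogue of \cite[Lemma 5.9]{St}. The mean value property replaces the explicit integrals computed there.

\begin{proposition}\label{Pjet}
For every $\ell\in\R$ there is $r_0<1$ such that the following holds.

i) For $r_0\le|a|\le1$ the functional $\cI(a,\cdot)$ has a unique minimizer $v(a)$. It is non-degenerate and continuous in $a$, and there is no other critical point with $\cI(a,\cdot)\le\ell$.

ii) The function $G$ is of class $C^2$ for $r_0\le|a|<1$ and of class $C^1$ up to $\partial B$. With a constant $c_0$ there holds
\begin{equation}\label{jet}
 G=c_0-2\pi\log J,\qquad\nabla G=-2\pi\,\nabla J/J\qquad\hbox{on }\partial B.
\end{equation}
\end{proposition}

\begin{proof}
i) Apply Lemma \ref{Lred} with $\mathcal K=\{(f(z),j(z));\,z\in\partial B\}$. Continuity of $v(a)$ follows from uniqueness and Lemma \ref{Lcpt} iii).

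ii) For $|a|<1$ the map $a\mapsto v(a)$ is $C^1$ by the implicit function theorem, and $\nabla G(a)=\partial_a\cI(a,v(a))$. So $G$ is $C^2$ there. Now fix $b$ with $|b|=1$ and let $a\to z_0\in\partial B$. Let $U$ correspond to $v(a)$, and let $U_0$ be given by \eqref{cap} for the pair $(f(z_0),j(z_0))$. Then $U\to U_0$ in $H^1(B)$, and testing \eqref{EL} with the components of $\psi$ shows that $\mu\to0$. The right hand sides of \eqref{EL} therefore converge in $L^2(B)$ and $L^2(\partial B)$. Hence $U\to U_0$ in $H^{3/2}(B)$, and so in $C^{1/4}(\bar B)$.

By \eqref{dot} we have $|\dot\Phi|\le2/|1+\bar az|$, so $\dot\Phi$ is bounded in $L^{3/2}(B)$. Also $\nabla f(\Phi_a)e^{2U}\to\nabla f(z_0)e^{2U_0}$ in $L^3(B)$. Since $\dot\Phi$ is holomorphic with $\dot\Phi(0)=b$, and $U_0$ is radial,
\[
 \int_B\nabla f(\Phi_a)\cdot\dot\Phi\,e^{2U}dz=\nabla f(z_0)\cdot\int_B\dot\Phi\,e^{2U_0}dz+o(1)=\nabla f(z_0)\cdot b\int_Be^{2U_0}dz+o(1).
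\]
For the boundary term, we differentiate the identity $\int_{\partial B}j_a\,ds=2\pi j(a)$ to get
\[
 \int_{\partial B}\nabla j(\Phi_a)\cdot\dot\Phi\,ds=2\pi\nabla j(a)\cdot b.
\]
Let $z_*=-a/|a|$. For $z\in\partial B$ we have $|z-z_*|\le2|1+\bar az|$. As $U_0$ is constant on $\partial B$, we also have $|e^{U(z)}-e^{U(z_*)}|\le o(1)|z-z_*|^{1/4}$ there. Consequently
\[
 \int_{\partial B}\nabla j(\Phi_a)\cdot\dot\Phi\,e^Uds=2\pi e^{U(z_*)}\nabla j(a)\cdot b+o(1)\int_{\partial B}|z-z_*|^{-3/4}ds.
\]
From \eqref{da} and \eqref{cap} we conclude that
\[
 \nabla G(a)\to-\frac{2\pi}{J^2+f}\,(\nabla f+2J\nabla j),
\]
with the right hand side evaluated at $z_0$. Differentiating $J^2-2jJ=f$ gives
\[
 \nabla f+2J\nabla j=2(J-j)\nabla J=(J^2+f)\,\nabla J/J.
\]
This proves that $G$ is $C^1$ up to $\partial B$ and gives the second identity in \eqref{jet}. The first follows by integrating along $\partial B$.
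\end{proof}

\section{Existence}

We give $B\times\cN$ the product of the hyperbolic metric and the metric induced by $H$. It is then a complete Hilbert manifold.

\subsection{Minimization and minimax}

\begin{proof}[Proof of Theorem \ref{T1}, parts i) and ii)]
In case ii), by \eqref{jet} we have $\partial_\nu G>0$ at a minimum point of $G|_{\partial B}$. Hence $\inf_BG<\min_{\partial B}G$. By Lemma \ref{Lcpt} the functional $\cI$ attains its minimum on $\bar B\times\cN$, and it must do so in $B\times\cN$. Lemma \ref{Lnat} gives a solution of energy less than $\min_{\partial B}G$.

In case i), we have $\partial_\nu G<0$ at a maximum point of $G|_{\partial B}$. So there is $a_0\in B$ with $G(a_0)>\max_{\partial B}G$. Choose $r$ with $\max\{r_0,|a_0|\}<r<1$ and $\max_{|a|=r}G<G(a_0)$. Consider all continuous maps $h\colon\bar B_r(0)\to B\times\cN$ with $h(a)=(a,v(a))$ for $|a|=r$. Such maps exist because $\cN$ is contractible. By Brouwer's theorem the first component of $h$ takes the value $a_0$. Hence
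\[
 \beta:=\inf_h\max\,\cI\circ h\ge G(a_0)>\max\Big\{\max_{|a|=r}G,\ \max_{\partial B}G\Big\}.
\]
The minimax principle \cite{Gh} provides a Palais--Smale sequence $(a_l,v_l)$ at the level $\beta$. By Lemma \ref{Lcpt} iii) a subsequence converges to some $(a,v)\in\bar B\times\cN$, where $v$ is critical for $\cI(a,\cdot)$. If $|a|=1$, Lemma \ref{Lconst} gives $\beta=G(a)$, which is impossible. Thus $(a,v)\in B\times\cN$ is a critical point of $\cI$, and we obtain a solution of energy greater than $\max_{\partial B}G$.

If both i) and ii) hold, the two solutions have different energies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\delta$ from Lemma \ref{Lred} with $\mathcal K=[\Lambda^{-1},\Lambda]\times[-\Lambda,\Lambda]$ and $\ell=0$. Then $\cI(a,\cdot)$ has a unique, non-degenerate minimizer $v(a)$ for every $a\in B$. Hence $G\in C^1(\bar B)$, with $\nabla G(a)=\partial_a\cI(a,v(a))$ in $B$. By \eqref{jet} the function $\exp((c_0-G)/2\pi)$ has the boundary jet of $J$. By assumption it then has a critical point $a$, which lies in $B$. Lemma \ref{Lnat} applies to $(a,v(a))$.
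\end{proof}

\subsection{Morse theory at a given level}
We add to $\cI$ a function of $a$ that turns the critical points at infinity into true critical points of index $0$ and $1$. If there is no solution, every component of a sublevel set is then homotopy equivalent to a tree.

\begin{proof}[Proof of Theorem \ref{T1}, part iii)]
Suppose that $\nabla J\ne0$ on $\partial B$ and that \eqref{P} has no solution. Let $c$ be a regular value of $J|_{\partial B}$. We may assume $0<c<\max_{\partial B}J$. Set $d=c_0-2\pi\log c$. On $\partial B$ we have $\{J>c\}=\{G<d\}$, and by \eqref{jet}
\[
 q(\gamma)=\deg\big(\partial_\tau G,\ \gamma\cap\{\partial_\nu G<0\},\ 0\big).
\]
We have to divide the components $\gamma$ into groups of total charge $1$.

i) \emph{Choice of an upper level.} Let $m_0=\inf\cI$. Since $\{\cI\le d+1\}$ is bounded, there is $\ell_0$ such that
\[
 \cI(a',\Pi(sv))\le\ell_0\quad\hbox{whenever }\cI(a,v)\le d+1,\ a'\in\bar B,\ 0\le s\le1.
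\]
Fix $\ell>\max\{\ell_0+d-m_0+2,\ \max_{\partial B}G+2\}$. Take $r_0$ from Proposition \ref{Pjet} for the level $\ell+1$, so close to $1$ that $\nabla G\ne0$ on the annulus $D=\{r_0\le|a|\le1\}$.

ii) \emph{Modification near the boundary.} Write $a=(1-t)e^{i\theta}$. Arbitrarily close to $G$ in $C^1(D)$ there is $G_1\in C^2(D)$ which equals $G$ near $|a|=r_0$ and, for small $t$, has the form
\[
 G_1=g(\theta)+t\,h(\theta).
\]
Here $g,h$ are smooth, $g$ is a Morse function, and $h$ is constant near each critical point of $g$.

To obtain $G_1$, first approximate $G$ in $C^1(D)$ by a smooth function $G'$ whose boundary values $g$ form a Morse function, and glue $G'$ to $G$ with a fixed cut-off function. Next choose $h$, constant near the critical points of $g$, with $|h+\partial_\nu G'|\le\eta$. Then $G'-g-th=O(\eta t+t^2)$, with gradient $O(\eta+t)$. So $g+th$ can be glued to $G'$ in a sufficiently thin strip at the cost of $O(\eta)$ in $C^1$.

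We take $G_1$ so close to $G$ that $|G_1-G|\le1$ and $\nabla G_1\ne0$ on $D$. We may also assume that $d$ is a regular value of $g$, and that the components of $\{g<d\}$ correspond one-to-one to the components $\gamma$. We denote them by the same letter. By homotopy invariance of the degree,
\begin{equation}\label{q}
 q(\gamma)=\#\{\hbox{minima of $g$ in $\gamma$ with }h>0\}-\#\{\hbox{maxima of $g$ in $\gamma$ with }h>0\}.
\end{equation}

For small $\delta>0$ let $\beta(t)=(\delta-t)_+^4/t$. On $(0,\delta)$ we have $\beta''>0$, and $\beta'$ increases from $-\infty$ to $0$. Extend $G_1-G$ by zero to $B$, and set
\[
 \chi(a)=(G_1-G)(a)+\beta(1-|a|),\qquad\tilde\cI(a,v)=\cI(a,v)+\chi(a).
\]
Then $\chi\ge-1$, and $\chi(a)\to\infty$ as $|a|\to1$. The functional $\tilde\cI\in C^2(B\times\cN)$ is bounded from below. By Lemma \ref{Lcpt} it satisfies the Palais--Smale condition.

iii) \emph{Critical points.} Let $(a,v)$ be critical for $\tilde\cI$ with $\tilde\cI(a,v)\le\ell$. By Lemma \ref{Lnat} we have $|a|>r_0$. Since $\cI(a,v)\le\ell+1$, it follows that $v=v(a)$ and that $a$ is critical for $G_1+\beta$. Thus $t<\delta$ and
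\[
 g'(\theta)+th'(\theta)=0,\qquad h(\theta)+\beta'(t)=0.
\]
For small $\delta$ the first equation is equivalent to $g'(\theta)=0$. The second has a solution $t<\delta$ if and only if $h(\theta)>0$, and this solution is unique. So the critical points of $\tilde\cI$ up to the level $\ell$ correspond to the critical points $\theta$ of $g$ with $h(\theta)>0$.

At such a point the Hessian in $v$ is positive definite. Its Schur complement is the Hessian of $G_1+\beta$, which is $\mathrm{diag}(g'',\beta'')$. Hence the critical point is non-degenerate, of index $0$ at a minimum of $g$ and of index $1$ at a maximum. Its critical value is the minimum of $g(\theta)+th(\theta)+\beta(t)$ over $0<t\le\delta$, and so lies in $[g(\theta),g(\theta)+\delta h(\theta)]$. For small $\delta$, therefore, $d$ and $\ell$ are regular values of $\tilde\cI$, and the critical value is below $d$ if and only if $g(\theta)<d$.

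iv) \emph{Topology of the sublevel set.} Let $X=\{\tilde\cI\le d\}$ and $X'=\{\tilde\cI\le\ell\}$. By Morse theory \cite[Chapter I]{Ch}, each component of $X$ is homotopy equivalent to a finite graph. The graph has a vertex for each critical point of index $0$ and an edge for each critical point of index $1$ in that component. Moreover, $H_2(X',X)=0$, as there are no critical points of index $2$. So $H_1(X)\to H_1(X')$ is injective.

On the other hand, $X$ is contractible in $X'$. Indeed, deform $(a,v)\in X$ through $(a,\Pi(sv))$ to $(a,0)$, and then through $(sa,0)$ to $(0,0)$. On $X$ we have $\cI\le d+1$ and $\chi\le d-m_0$, and there always holds $\chi(sa)\le\chi(a)+2$. So $\tilde\cI\le\ell_0+d-m_0+2<\ell$ along the deformation. It follows that $H_1(X)=0$, and every component of $X$ has Euler characteristic $1$.

v) \emph{The groups.} In each component $\gamma$ of $\{g<d\}$ choose a compact connected subset $\gamma'$ that contains all critical points of $g$ in $\gamma$. For small $\delta$ the curve
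\[
 \{(a,v(a));\ a=(1-\delta)e^{i\theta},\ \theta\in\gamma'\}
\]
lies in $X$, hence in one component $Y(\gamma)$ of $X$. Every critical point of $\tilde\cI$ with $\theta\in\gamma$ is joined to this curve in $X$ by varying $t$, because $g+th+\beta$ increases from the critical $t$ to $\delta$. Now group together those $\gamma$ that have the same $Y(\gamma)$. By \eqref{q} the total charge of a group is the Euler characteristic of the corresponding component, which is $1$.
\end{proof}

\section{Non-existence}

\subsection{A bound modulo the M\"obius group}
To exclude all solutions, we need an estimate that does not assume a bound on the energy or on the derivatives of the data.

\begin{lemma}\label{Lap}
Let $\Lambda^{-1}\le f\le\Lambda$ and $0\le j\le\Lambda$. For every solution $u$ of \eqref{P} there is $a\in B$ such that $v=u\circ\Phi_a+\log|\Phi_a'|$ satisfies $|v|\le C(\Lambda)$ on $\bar B$.
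\end{lemma}

\begin{proof}
The positive measure $m_u=fe^{2u}dz+je^uds$ on $\bar B$ has mass $2\pi$ and no atoms. The map $a\mapsto\int\Phi_{-a}\,dm_u$ is continuous on $\bar B$ and equals $-2\pi a$ on $\partial B$. So it has a zero $a\in B$. For this $a$, the measure $m=f_ae^{2v}dz+j_ae^vds$ has mass $2\pi$ and satisfies $\int y\,dm(y)=0$. With $\bar v$ the mean of $v$ on $\partial B$, Green's formula reads
\begin{equation}\label{green}
 v(z)=\bar v-\frac1{2\pi}\int\log\big(|z-y|\,|1-\bar yz|\big)\,dm(y).
\end{equation}
Let $v(z_0)=\max v=\log(1/\lambda)$, and suppose that $t:=\sqrt\lambda<1/4$. The two densities of $m$ are bounded by $\Lambda\lambda^{-2}$ and $\Lambda\lambda^{-1}$, so $\int\log_+(\lambda/|y-z_0|)\,dm\le C$. For $z\in\bar B$ with $d=|z-z_0|\le t$, formula \eqref{green} gives
\[
 v(z_0)-v(z)\le\frac1{2\pi}\int\Big[\log\Big(1+\frac d{|z_0-y|}\Big)+\log\Big(1+\frac d{|1-\bar yz_0|}\Big)\Big]dm(y).
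\]
Recall that $|1-\bar yz_0|\ge\max\{|z_0-y|,1-|z_0|\}$. Each of the two logarithms is at most $\log(1+d/\lambda)+\log_+(\lambda/|y-z_0|)$, and is at most $\log2$ if $|y-z_0|\ge t$. We claim that
\begin{equation}\label{low}
 v(z_0)-v(z)\le\log(1+d/\lambda)+C.
\end{equation}
If $1-|z_0|\ge t$, the second logarithm is at most $\log 2$ for all $y$, and \eqref{low} follows. Otherwise let $e=z_0/|z_0|$. The function $1+e\cdot y\ge0$ has integral $2\pi$, and it is at least $2-2t$ on $B_t(z_0)$. Hence $m(B_t(z_0))\le\pi/(1-t)$. This gives \eqref{low} with a factor $1/(1-t)$ in front of the logarithm. The factor can be dropped, since $t\log(1+d/\lambda)\le t\log(1+1/t)\le1$.

By \eqref{low} we have $e^v\ge c/(\lambda+|z-z_0|)$ on $B\cap B_t(z_0)$. Thus
\[
 2\pi\Lambda\ge\int_Be^{2v}dz\ge c\log(1/\lambda),
\]
and $v\le C$ in all cases. Now \eqref{green} gives $|v-\bar v|\le C$, and $m(\bar B)=2\pi$ gives $\max v\ge-C$.
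\end{proof}

\subsection{Slowly varying curvature}
We stretch the given function radially until it varies slowly in the hyperbolic metric. By Lemma \ref{Lap}, a solution then detects its gradient essentially at a single point, which contradicts \eqref{KW}.

\begin{proof}[Proof of Theorem \ref{T2}]
i) \emph{Construction.} The function $\hat f=\hat J^2-2j_0\hat J$ is positive and has no critical point, and $j_0+\sqrt{j_0^2+\hat f}=\hat J$. After a $C^1$-small change near $0$, we may assume that $\hat f$ is affine on $\bar B_{\rho_0}(0)$ for some $0<\rho_0\le1/2$.

Let $0<\eps\le1/2$ and $T\ge0$, and write $s=1-r^2$. Define $\rho=\rho(r)$ and $\kappa=\kappa(r)$ by $\rho(0)=0$ and
\[
 \rho'=\Big(\frac s\eps+\frac1{\sqrt{1+Ts}}\Big)^{-1},\qquad
 \kappa=s\rho'=\Big(\frac1\eps+\frac1{s\sqrt{1+Ts}}\Big)^{-1}.
\]
We have $\rho(1)<1$ for $T=0$, and $\rho(1)\to\infty$ as $T\to\infty$. Fix $T=T(\eps)$ with $\rho(1)=1$. Then $\Theta(re^{i\theta})=\rho(r)e^{i\theta}$ is a smooth diffeomorphism of $\bar B$. Since $\rho'(1)=1$, it agrees with the identity to first order on $\partial B$. We set
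\[
 f_\eps=\hat f\circ\Theta.
\]
This function has the required boundary jet and the same range as $\hat f$.

We collect some estimates. From $\kappa\le\eps$ we get $\rho\le\eps\artanh r$. Hence $\rho/r\le2$ and $(1-|z|^2)|d\Theta|\le\eps$, and so
\begin{equation}\label{slow}
 |\Theta(\Phi_a(z))-\Theta(a)|\le\eps\artanh|z|\qquad\hbox{for }a,z\in B.
\end{equation}
In particular, $\omega(f_\eps,j_0)\le C\eps$. Directly from the definition,
\begin{equation}\label{mono}
 \kappa\hbox{ increases and }s^{-3/2}\kappa\hbox{ decreases in }s,\qquad \kappa\ge s/2\ \hbox{ if }s\le\eps.
\end{equation}
Finally, $1-\rho(r)=\int_r^1\rho'\le s\sqrt{1+Ts}$. Together with $\rho'\ge\kappa$ this shows that
\begin{equation}\label{center}
 \kappa\ge\eps/2,\quad\rho/r\ge\eps/2\qquad\hbox{wherever }\rho\le1/2.
\end{equation}

ii) \emph{The Kazdan--Warner identity.} Suppose that \eqref{P} is solvable for $(f_\eps,j_0)$ along a sequence $\eps\to0$. Take $a=a_\eps$ and $v=v_\eps$ from Lemma \ref{Lap}, so that $|v|\le C$. We may assume $\Theta(a)\to p\in\bar B$. By \eqref{slow} then $\Theta\circ\Phi_a\to p$ pointwise in $B$. Since $j_0$ is constant, \eqref{KW} and a change of variables give
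\begin{equation}\label{KW2}
 \int_B(\xi\cdot\nabla f_\eps)\circ\Phi_a\;e^{2v}dz=0\qquad\hbox{for }\xi=iz\hbox{ and }\xi=\xi_b.
\end{equation}
At a point $re^{i\theta}$ let $Y_1=e^{i\theta}\cdot\nabla\hat f(\Theta)$ and $Y_2=ie^{i\theta}\cdot\nabla\hat f(\Theta)$. Then $iz\cdot\nabla f_\eps=\rho Y_2$, and for $b=e^{i\theta_0}$
\begin{equation}\label{field}
 \xi_b\cdot\nabla f_\eps=\kappa\cos(\theta-\theta_0)\,Y_1-(1+r^2)\frac\rho r\sin(\theta-\theta_0)\,Y_2.
\end{equation}

iii) \emph{The case $p=0$.} Choose $b=\nabla\hat f(0)/|\nabla\hat f(0)|$. Where $\rho\le\rho_0$, by \eqref{field} and \eqref{center} we have
\[
 \xi_b\cdot\nabla f_\eps=|\nabla\hat f(0)|\Big(\kappa\cos^2(\theta-\theta_0)+(1+r^2)\frac\rho r\sin^2(\theta-\theta_0)\Big)\ge c\eps.
\]
Elsewhere \eqref{field} is uniformly bounded. For small $\eps$, by \eqref{slow} the set where $|\Theta\circ\Phi_a|>\rho_0$ is contained in $\{\eps\artanh|z|\ge\rho_0/2\}$, which has area at most $Ce^{-\rho_0/\eps}$. So the integral in \eqref{KW2} is at least $c\eps-Ce^{-\rho_0/\eps}>0$, a contradiction.

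iv) \emph{The case $p\ne0$.} Passing to the limit in \eqref{KW2} with $\xi=iz$, we find $ip\cdot\nabla\hat f(p)=0$. Therefore, boundedly and pointwise in $B$,
\[
 Y_2\circ\Phi_a\to0,\qquad Y_1\circ\Phi_a\to y_1:=\frac p{|p|}\cdot\nabla\hat f(p)\ne0.
\]
Now choose $b=a/|a|$. At the point $re^{i\theta}=\Phi_a(z)$ we have $\cos(\theta-\theta_0)\to1$ for each $z\in B$. From $\rho(|a|)\le\eps\artanh|a|$ we see that $1-|a|^2\le4e^{-|p|/\eps}\le\eps$ for small $\eps$. By \eqref{mono}, then, $\kappa(|a|)\ge(1-|a|^2)/2$. Consequently
\[
 |\sin(\theta-\theta_0)|\le\frac{|\Phi_a(z)-a|}{|a|}\le\frac{C\kappa(|a|)}{|1+\bar az|}.
\]
By H\"older's inequality, the second term of \eqref{field} thus contributes $o(\kappa(|a|))$ to \eqref{KW2}.

For the first term let
\[
 W(z)=\frac{\kappa(|\Phi_a(z)|)}{\kappa(|a|)},\qquad R(z)=\frac{1-|\Phi_a(z)|^2}{1-|a|^2}=\frac{1-|z|^2}{|1+\bar az|^2}.
\]
By \eqref{mono}, $W$ lies between $1$ and $R^{3/2}$. Since $(1-|z|^2)/4\le R\le2/|1+\bar az|$, the functions $W$ are bounded in $L^{5/4}(B)$ and satisfy $\int_BW\,dz\ge c>0$. Dividing \eqref{KW2} by $\kappa(|a|)$, we arrive at
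\[
 y_1\int_BWe^{2v}dz=o(1),
\]
which is again a contradiction.
\end{proof}

\subsection{Conclusion}
It remains to combine the existence and non-existence results.

\begin{proof}[Proof of Corollary \ref{C}]
i) Suppose that some pair with the given list admits no solution. By Theorem \ref{T1} iii), at each regular level $c$ the components of $\{z\in\partial B;\,J(z)>c\}$ can be divided into groups of charge $1$. The number of groups is the total charge $n^+(c)$. Hence $n^+(0)=1$, and for $\min_{\partial B}J<c<\max_{\partial B}J$ we have $1\le n^+(c)\le n(c)$, where $n(c)$ is the number of components. Now $n(c)$ is the number of maxima above $c$ minus the number of minima above $c$, and in total there are as many maxima as minima. With $n^+(0)=1$ this gives $n^+(c)+n^-(c)=n(c)+1$. So $n^-(c)\ge1$, and \eqref{list} holds.

ii) Conversely, assume \eqref{list}. Then the highest entry of the list is a maximum of sign $+$, and the lowest is a minimum of sign $-$. Among the other entries of sign $+$, pair the $l$-th highest maximum with the $l$-th highest minimum. Among the other entries of sign $-$, pair the $l$-th lowest minimum with the $l$-th lowest maximum. By \eqref{list} this pairs all remaining entries, and in each pair the maximum has the larger value.

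Draw a vertical segment in the plane, whose end points have the lowest and the highest value as their heights. For each pair of sign $+$, attach a segment of direction $(-1,1)$ that starts at the height of the minimum and ends at the height of the maximum. For each pair of sign $-$, attach a segment of direction $(1,-1)$ that starts at the height of the maximum and ends at the height of the minimum. The attached segments are pairwise disjoint. Let $\Omega$ be a thin neighborhood of the resulting tree, with rounded tips and corners. Then $\bar\Omega$ is diffeomorphic to $\bar B$.

The height function has no critical point in $\bar\Omega$. On $\partial\Omega$ it has one non-degenerate critical point at each tip and at each acute corner, and no others. The outer normal points up at the top and at the critical points belonging to pairs of sign $+$. It points down at the remaining ones. So the types and signs are those of the list, and the values are as close to those of the list as we wish. Compose the height with an increasing diffeomorphism of $\R$ that corrects the values, and pull it back to $\bar B$. We obtain a smooth $\hat J>0$ without critical points whose boundary jet has the given list. Theorem \ref{T2} with a small $j_0>0$ completes the proof.
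\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.

\bibitem{Ba} S. A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{BL} L. Battaglia, R. L\'opez-Soriano, \emph{A mean field problem approach for the double curvature prescription problem}, Commun. Contemp. Math. (2025).

\bibitem{BMP} L. Battaglia, M. Medina, A. Pistoia, \emph{Large conformal metrics with prescribed Gaussian and geodesic curvatures}, Calc. Var. Partial Differential Equations 60 (2021).

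\bibitem{BlL} S. Blank, F. Laudenbach, \emph{Extension \`a une vari\'et\'e de dimension 2 d'un germe de fonction donn\'e au voisinage du bord}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem{Ch} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.

\bibitem{CL} K.-C. Chang, J.-Q. Liu, \emph{A prescribing geodesic curvature problem}, Math. Z. 223 (1996), 343--365.

\bibitem{CY1} S.-Y. A. Chang, P. C. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. 159 (1987), 215--259.

\bibitem{CY2} S.-Y. A. Chang, P. C. Yang, \emph{Conformal deformation of metrics on $S^2$}, J. Differential Geom. 27 (1988), 259--296.

\bibitem{CR} S. Cruz-Bl\'azquez, D. Ruiz, \emph{Prescribing Gaussian and geodesic curvature on disks}, Adv. Nonlinear Stud. 18 (2018), 453--468.

\bibitem{Gh} N. Ghoussoub, \emph{Duality and perturbation methods in critical point theory}, Cambridge University Press, 1993.

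\bibitem{HW} F. Hang, X. Wang, \emph{A new approach to some nonlinear geometric equations in dimension two}, Calc. Var. Partial Differential Equations 26 (2006), 119--135.

\bibitem{JLMR} A. Jevnikar, R. L\'opez-Soriano, M. Medina, D. Ruiz, \emph{Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Anal. PDE 15 (2022), no. 8.

\bibitem{LLLZ} J. Li, L. Liu, Y. Liu, M. Zhu, \emph{On the existence problem for a double mean field equation and its application to prescribed curvature problems}, arXiv:2610.17571.

\bibitem{LRR} R. L\'opez-Soriano, F. J. Reyes-S\'anchez, D. Ruiz, \emph{Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature}, arXiv:2602.15471.

\bibitem{MM} A. Malchiodi, M. Mayer, \emph{Prescribing Morse scalar curvatures: pinching and Morse theory}, arXiv:1909.03190.

\bibitem{Ma} M. Mayer, \emph{Prescribing Morse scalar curvatures: incompatibility of non existence}, arXiv:2106.09294.

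\bibitem{Ru} D. Ruiz, \emph{Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures}, Math. Ann. (2024); arXiv:2108.12815.

\bibitem{St} M. Struwe, \emph{The prescribed curvature flow on the disc}, Ars Inveniendi Analytica (2024), Paper No. 5, 59 pp.; arXiv:2401.13377.

\end{thebibliography}

\end{document}
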